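\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\qed}{\unskip\nobreak\quad$\Box$}

\title{A short proof that five colors suffice for $2$-intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colucci and Gy\'arf\'as proved that if any two edges of a hypergraph share at
least two vertices, then five colors suffice to give every edge $e$ at least
$\min\{|e|,3\}$ colors. We replace their case analysis by one exchange
argument. It also shows that the fifth color is needed on at most one vertex,
and is not needed at all if any two edges share at least three vertices.
\end{abstract}

A vertex coloring of a hypergraph is {\em $c$-strong} if each edge $e$ receives
at least $\min\{|e|,c\}$ colors. Hypergraphs in this note are finite, and a
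hypergraph is {\em $t$-intersecting} if $|e\cap f|\ge t$ for all edges $e,f$.
(Allowing $e=f$ affects only hypergraphs with a single edge, which are trivial
to color.) Let $\chi(t,c)$ be the least number of colors with which every
$t$-intersecting hypergraph has a $c$-strong coloring. The value $\chi(1,2)=3$
goes back to Erd\H os and Lov\'asz \cite{EL}. For larger $c$, Blais, Weinstein
and Yoshida raised the following questions.

\begin{problem}[\cite{BWY}]\label{prob}
Let $c\ge 3$. Is $\chi(c-1,c)$ finite, and is it equal to $2c-1$?
Is $\chi(c,c)=2c-2$?
\end{problem}

Chung \cite{Ch} showed that $\chi(2,3)\le 21$, and Hendrey, Illingworth,
Kam\v{c}ev and Tan \cite{HIKT} later proved finiteness for every $c$. The sharp
bound for $\chi(2,3)$ is due to Colucci and Gy\'arf\'as.

\begin{theorem}[\cite{CG}]\label{five}
Five colors suffice for a $3$-strong coloring of any $2$-intersecting
hypergraph.
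\end{theorem}

The only earlier proof we know is the one in \cite{CG}. It uses an inductive
lemma when every three edges have a common vertex. Otherwise it builds a
coloring around an extremal triple of edges and checks the ten pairs of colors
in four cases, one of which needs a greedy procedure. The proof below makes an
extremal choice of the coloring itself and then moves at most two vertices. It
also answers the last question of Problem~\ref{prob} for $c=3$, a result we
have not seen in the literature.

\begin{theorem}\label{four}
Four colors suffice for a $3$-strong coloring of any $3$-intersecting
hypergraph.
\end{theorem}

Call a set of vertices {\em independent} if it contains no edge. We borrow two
standard ideas, both found in \cite{BWY} and \cite{CG}. One is to start
coloring from a minimal edge. The other is the immediate fact that in a
$2$-intersecting hypergraph
\begin{equation}\label{obs}
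\text{a set meeting some edge in at most one vertex is independent.}
\end{equation}

A partition $(A,B,C,D)$ of the vertex set, with empty parts allowed, is
{\em good} if the five sets
\[
A\cup C,\qquad B\cup D,\qquad C\cup D,\qquad A\cup D,\qquad B\cup C
\]
are independent. Thus $A\cup B$ is the only union of two parts that may contain
an edge. Both theorems come from the next lemma.

\begin{lemma}\label{exch}
Let $(A,B,C,D)$ be a good partition of a $2$-intersecting hypergraph with
$|A\cup B|$ as small as possible. Then $C\cup D\cup\{a,b\}$ contains an edge
for all $a\in A$ and $b\in B$.
\end{lemma}

\noindent{\bf Proof.} Suppose that $C\cup D\cup\{a,b\}$ is independent. By
minimality, moving $a$ to $C$ gives a partition that is not good. Of the five
sets only $C\cup D$ and $B\cup C$ grow, and the first stays independent, so
there is an edge $f\subseteq B\cup C\cup\{a\}$. In the same way, moving $b$ to
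$D$ instead gives an edge $g\subseteq A\cup D\cup\{b\}$.

Now make both moves at once. The sets $A\cup C$ and $B\cup D$ do not change,
and the new $C\cup D$ is independent by assumption. The new $A\cup D$ can meet
$f$ only in $b$, and the new $B\cup C$ can meet $g$ only in $a$, so these two
sets are independent by (\ref{obs}). Hence the new partition is good,
contradicting minimality. \qed

\bigskip

\noindent{\bf Proof of Theorems \ref{five} and \ref{four}.} Consider a
$2$-intersecting hypergraph with vertex set $V$; we may assume that it has an
edge. Let $S$ be a smallest edge with one vertex removed. Then $S$ is
independent, and so is $V\setminus S$ by (\ref{obs}). Thus
$(S,V\setminus S,\emptyset,\emptyset)$ is a good partition. We can therefore
take $(A,B,C,D)$ as in Lemma~\ref{exch} and use its parts as four color
classes.

We are done unless some edge $e$ has at most two colors. Such an edge lies in
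$A\cup B$, and it meets both $A$ and $B$ because they are independent. For all
$a\in A$ and $b\in B$, Lemma~\ref{exch} gives an edge $h$ with
\[
e\cap h\subseteq\{a,b\}.
\]
In a $3$-intersecting hypergraph this is impossible, which proves
Theorem~\ref{four}.

In a $2$-intersecting hypergraph it forces $a,b\in e$. Hence $e=A\cup B$, and
every other edge has at least three colors. If $|e|=2$, the coloring is already
$3$-strong. Otherwise two vertices of $e$ have the same color, and we recolor
one of them with a fifth color. Now $e$ has three colors, and no edge has fewer
colors than before. This proves Theorem~\ref{five}. \qed

\bigskip

Both bounds match lower bounds from \cite{BWY}. To see this, take as edges all
$2t$-subsets of a $3t$-set, where $t\ge2$; this hypergraph is $t$-intersecting.
With three colors, some edge avoids the smallest color class. With four colors
and $t=2$, the two smallest classes have at most two vertices in total, so some
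edge avoids both. Consequently $\chi(2,3)=5$, and $\chi(t,3)=4$ for every
$t\ge3$.

\end{document}
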